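# The 3k−4 conjecture modulo a prime for sets with rectifiable boundary

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $p$ be a prime and $A$ a non-empty subset of $\mathbb Z/p\mathbb Z$ with $2A=A+A\ne\mathbb Z/p\mathbb Z$. Suppose that
$$
|2A|=2|A|+r\le\min\{3|A|-4,\ p-r-4\}. \tag{$*$}
$$
The $3k-4$ conjecture asserts that $A$ lies in an arithmetic progression with $|A|+r+1$ terms (cf. [SZ], [CGG]). For $s\neq0$, we call
$$
\partial_sA=A\setminus(A+s)
$$
the *boundary* of $A$ in the direction $s$. It consists of the first terms of the maximal progressions of difference $s$ in $A$.

We will prove the conjecture, for every prime $p$ and in the whole range $(*)$, whenever some $\partial_sA$ lies in a progression with at most $(p+1)/2$ terms (cf. Theorem 3.1). In particular, it holds for every union of at most $\log_4p$ progressions with a common difference, whatever their lengths (cf. Corollary 3.3). Both bounds in $(*)$ are sharp within this class (cf. Remark 3.4). We do not prove the conjecture for arbitrary sets.

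The closest earlier result is the rectification principle of Bilu, Lev and Ruzsa [BLR]. It gives the conjecture when $A$ itself lies in a progression with $(p+1)/2$ terms, and hence when $A$ has at most $\log_4p$ *elements*. Green and Ruzsa [GR] treat $|A|\le cp$ for a very small constant $c$. The other results surveyed in [Gr] restrict $r$ or the doubling constant. For example, each of the following extra assumptions is sufficient:

- $|2A|<2.59|A|-3$ and $101\le|A|<0.0045p$ [LS];
- $|2A|\le2.136|A|-3$ and $|2A|\le 3p/4$ [CGG];
- $|2A|\le2.01|A|-3$ [Gr].

Our theorem needs no bound on density or doubling beyond $(*)$. Thus it also applies near $|A|=p/4$, $|2A|=3p/4$, where the two bounds in $(*)$ meet.

In §1, we study the quadrics through a set of points with full symmetric Galois group. In §2, we deform the $p$-th roots of unity to such a set without losing any of the quadrics given by $A$. The results on the conjecture are deduced in §3.

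## 1. Quadrics through points in symmetric position

In this section, $F$ is a field, $f\in F[x]$ is a separable polynomial of degree $d$, $\Omega$ is its splitting field and $\Gamma$ is its set of roots. We assume that $\operatorname{Gal}(\Omega/F)$ is the symmetric group of $\Gamma$. We identify $\Omega[x]/(f)$ with the algebra $\Omega^\Gamma$ of functions on $\Gamma$. The Galois group acts on it by $(\sigma g)(z)=\sigma(g(\sigma^{-1}z))$.

For a subspace $U\subset\Omega^\Gamma$, let $U^2$ be the span of the products of two elements of $U$. For $Z\subset\Gamma$, let $U|_Z$ be the image of $U$ in $\Omega^Z$ and $U(-Z)$ the kernel of $U\to\Omega^Z$. We denote by $\mathfrak S_Z$ the group of permutations fixing every point outside $Z$.

**Theorem 1.1.** *Let $V\subset\Omega^\Gamma$ be a subspace defined over $F$, with $\dim V=n$ and $\dim V^2=2n-1+\gamma$. If*
$$
0\le\gamma\le n-3\quad\text{and}\quad d\ge2n+2\gamma+3,
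$$
*then $\dim V(-z)^2\le\dim V^2-2$ for every $z\in\Gamma$.*

In other words, the intersection of the quadrics through $\Gamma\subset\mathbb P^{n-1}$ has a non-zero tangent vector at $z$. This is a first-order form of the conjecture of Eisenbud and Harris [EH] that such points lie on a curve of small degree; see [Pe] for $\gamma\le3$. We know of no published proof, so we give one.

The passage between sumsets and products of subspaces is in the spirit of [BSZ]. The quadratic space and the commutation relation used below occur, for $\gamma=1$, in [LY, Proposition 2.6]. Lemma 1.4 is modelled on Dyson's transform and on Petridis' argument [Pt].

*Proof.* We need three lemmas. The first two are linear algebra.

**Lemma 1.2.** *Let $U\subset\Omega^\Gamma$ be a subspace stable under $\mathfrak S_Z$. Then $U\to\Omega^{Z_0}$ is surjective for every $Z_0\subset Z$ with $|Z_0|\le\dim U|_Z$.*

*Proof.* This holds for some subset of each such cardinality, and $\mathfrak S_Z$ permutes the subsets of a given cardinality transitively. ∎

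In particular, if $U$ is defined over $F$, then a non-zero element of $U$ has fewer than $\dim U$ zeros.

**Lemma 1.3.** *Let $K_1,K_2$ be subspaces of a vector space, $\lambda,\mu$ linear forms on that space, and $\beta$ a bilinear form on $K_1\times K_2$. Assume the following.*

1. *$\beta(u,a)=0$ if $\lambda(u)=\mu(a)=0$, and also if $\mu(u)=\lambda(a)=0$.*
2. *On each $K_i$, either $\lambda$ and $\mu$ are linearly independent or one of them is zero.*

*Then $\beta(u,a)=c\,\lambda(u)\lambda(a)+c'\mu(u)\mu(a)$ for some constants $c,c'$.*

*Proof.* Let $N_i=K_i\cap\ker\lambda\cap\ker\mu$. By (2), we have $K_i=N_i\oplus L_i\oplus M_i$, where $L_i\subset\ker\mu$, $M_i\subset\ker\lambda$, $\lambda$ is injective on $L_i$ and $\mu$ is injective on $M_i$. By (1), $\beta$ vanishes on every product of two summands except possibly $L_1\times L_2$ and $M_1\times M_2$. ∎

Before stating the third lemma, we fix some notation. Let
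$$
E_0=\Big\{u\in\Omega^\Gamma \Bigm| \sum_{\Gamma}uw=0\text{ for all }w\in V^2\Big\}.
$$
This space is defined over $F$, and $e=\dim E_0=d-2n+1-\gamma\ge\gamma+4$. Choose subsets $B\subset X\subset\Gamma$ and $D\subset\Gamma\setminus X$ with
$$
|B|=\gamma+3,\qquad|X|=n,\qquad|D|=e-\gamma-4.
$$
Set $E=E_0(-D)$ and $\Gamma'=\Gamma\setminus(B\cup D)$, so that $|\Gamma'|=2n+\gamma$. By Lemma 1.2, $\dim E=\gamma+4$ and $E\to\Omega^B$ is surjective. Its kernel is spanned by an element $v$ with no zero on $\Gamma'$. Likewise, $V$ has a basis $\{x_j\}_{j\in X}$ such that $x_j(j)=1$ and the set of zeros of $x_j$ is exactly $X\setminus\{j\}$.

For $j\in X$, we define a linear form $\lambda_j$ on $E$ by $\lambda_j(u)=u(j)$ if $j\in B$, and $\lambda_j=0$ otherwise. We set $E_j=\ker\lambda_j$.

Consider the non-degenerate symmetric form
$$
\langle g,g'\rangle=\sum_{\Gamma'}\frac{gg'}{v}
$$
on $\Omega^{\Gamma'}$. If $u\in E$, $y,y'\in V$ and $uy$ vanishes on $B$, then
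$$
\langle uy,vy'\rangle=\sum_\Gamma uyy'=0.
$$
Taking $u=v$, we see that $vV$ is an isotropic subspace of $\Omega^{\Gamma'}$ of dimension $n$. Thus $Q=(vV)^\perp/vV$ has dimension $\gamma$ and inherits the form. The same identity gives linear maps
$$
\delta_j:E_j\to Q,\qquad\delta_j(u)=ux_j\bmod vV .
$$
For $j,k\in X$ and $u,a\in E$, we set $T_{jk}(u,a)=\langle ux_j,ax_k\rangle$. This is symmetric in $u,a$ and symmetric in $j,k$. It equals $\langle\delta_ju,\delta_ka\rangle$ when $u\in E_j$ and $a\in E_k$. Hence
$$
\langle\delta_ju,\delta_ka\rangle=\langle\delta_ku,\delta_ja\rangle\qquad\text{for }u,a\in E_j\cap E_k. \tag{1.1.1}
$$

An element $\sigma\in\mathfrak S_B$ preserves $E$ and the line $\Omega v$, and sends $x_j$ to $x_{\sigma j}$. So $T_{\sigma j,\sigma k}(\sigma u,\sigma a)$ equals $\sigma(T_{jk}(u,a))$ up to a non-zero factor depending only on $\sigma$. All the constructions below are therefore compatible with $\mathfrak S_B$.

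For a subspace $K\subset E$, let
$$
Y(K)=\sum_{j\in X}\delta_j(K\cap E_j)\subset Q.
$$
We attach the following notions to a pair of subspaces $K_1,K_2\subset E$.

- $h$ is the rank of the pairing $Y(K_1)\times Y(K_2)\to\Omega$.
- $K_i[j]=\{u\in K_i\cap E_j\mid\delta_ju\perp Y(K_{3-i})\}$, and $t_i(j)$ is its codimension in $K_i\cap E_j$. Clearly $t_i(j)\le h$.
- A point $j\in X$ is *active* if $t_1(j)+t_2(j)>0$. If no point is active, then $h=0$.
- Two distinct points $j,k\in X$ form a *good pair* if the restriction of $T_{jk}$ to $K_1\times K_2$ is a linear combination of $\lambda_j\otimes\lambda_j$ and $\lambda_k\otimes\lambda_k$.

When $K_1$ and $K_2$ are replaced by subspaces, inactive points stay inactive and good pairs stay good. Moreover, if $j$ is inactive, then $T_{jk}$, $\lambda_j$ and $\lambda_k$ satisfy condition (1) of Lemma 1.3.

Let $J\subset X$, $Z=B\setminus J$ and $m_i=\dim K_i|_Z$. We say that $(K_1,K_2,J)$ is *admissible* if the following hold.

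- (a) $K_1$ and $K_2$ are stable under $\mathfrak S_Z$.
- (b) Every $j\in J$ is inactive, and $\lambda_j$ vanishes on $K_1$ or on $K_2$.
- (c) Every pair which meets $J$ is good.
- (d) $m_1,m_2\ge h+2$ and $m_1+m_2\ge|Z|+h+1$.
- (e) If $Z$ contains an active point, then $\max\{m_1,m_2\}\ge h+3$.

**Lemma 1.4.** *Let $(K_1,K_2,J)$ be admissible and $j\in X\setminus J$. If $j\in Z$, assume that $\max\{m_1,m_2\}\ge h+3$. Then one of*
$$
(K_1[j],K_2,J\cup\{j\})\quad\text{and}\quad(K_1,K_2[j],J\cup\{j\})
$$
*is admissible.*

*Proof.* Write $t_i=t_i(j)$. Exchanging $K_1$ and $K_2$ if necessary, we may assume that either $t_1<t_2$, or $t_1=t_2$ and $m_1\ge m_2$. We will show that the first triple is admissible. We mark its invariants with a star. Both $K_1[j]$ and $K_2[j]$ are stable under $\mathfrak S_{Z^*}$, which gives (a).

The codimension of $K_i[j]$ in $K_i$ is at most $t_i+1$, and at most $t_i$ if $j\notin B$. If $j\in B$, its elements vanish at $j$. Hence
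$$
\dim K_i[j]\big|_{Z^*}\ge\begin{cases}m_i-t_i-1&\text{if }j\in Z,\\ m_i-t_i&\text{if }j\notin B.\end{cases} \tag{1.4.1}
$$
Since $m_2\ge h+2\ge t_2+2$, we get $K_2[j]|_{Z^*}\ne0$. By Lemma 1.2, $\lambda_k$ is non-zero on $K_2[j]$ for every $k\in Z^*$.

We claim that
$$
Y(K_1[j])\perp\delta_j(K_2\cap E_j). \tag{1.4.2}
$$
Let $k\in X$, $u\in K_1[j]\cap E_k$ and $a\in K_2\cap E_j$. We must show that $\langle\delta_ku,\delta_ja\rangle=0$. For $k\in J$ this follows from (b), and for $k=j$ from the definition of $K_1[j]$.

In the remaining cases, either $k\in Z^*$ or $\lambda_k=0$. So we can write $a=a'+a''$ with $a'\in K_2\cap E_j\cap E_k$ and $a''\in K_2[j]$. Then $\langle\delta_ku,\delta_ja''\rangle=0$ by the definition of $K_2[j]$. By (1.1.1) and $u\in K_1[j]$, we also have
$$
\langle\delta_ku,\delta_ja'\rangle=\langle\delta_ju,\delta_ka'\rangle=0.
$$
This proves the claim.

The subspace $\delta_j(K_2\cap E_j)$ of $Y(K_2)$ has dimension $t_2$ modulo $Y(K_1)^\perp$. Thus (1.4.2) yields
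$$
h^*\le h-t_2. \tag{1.4.3}
$$
It also shows that $j$ is inactive for the new pair. As $\lambda_j=0$ on $K_1[j]$, we obtain (b).

For (c), it remains to consider the pairs $j,k$ with $k\notin J\cup\{j\}$. On $K_1[j]$ we have $\lambda_j=0$. If $j,k\in Z$, then $\lambda_j$ and $\lambda_k$ are independent on $K_2$, by Lemma 1.2 and $m_2\ge2$. Otherwise one of them is zero. So Lemma 1.3 applies.

Finally, we check (d) and (e). If $j\notin B$, then $Z^*=Z$ and $m_2^*=m_2$, while $m_1^*-h^*\ge m_1-h$ by (1.4.1) and (1.4.3). Thus both conditions are inherited.

Let $j\in Z$. By (1.4.1), (1.4.3) and our choice of indices,
$$
m_1^*-h^*\ge(m_1-h)-1+(t_2-t_1)\ge2 .
$$
We have $|Z|\ge\max\{m_1,m_2\}\ge h+3$. So Lemma 1.2 gives
$$
m_2^*=\min\{m_2,|Z|-1\}\ge h+2\ge h^*+2+t_2. \tag{1.4.4}
$$
If $m_2^*=m_2$, then
$$
m_1^*+m_2^*-h^*\ge m_1+m_2-h-1\ge|Z^*|+1.
$$
If $m_2^*=|Z^*|$, the same bound follows from $m_1^*\ge h^*+2$. This proves (d).

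If $t_2>0$, then (e) follows from (1.4.4). If $t_2=0$, then $j$ was inactive. By (a), so was every point of $Z$, and (e) is vacuous. ∎

We now return to Theorem 1.1. The triple $(E,E,\emptyset)$ is admissible, because $m_1=m_2=|B|=\gamma+3\ge h+3$. Fix $j_0\in B$ and set $K=E[j_0]$. By Lemma 1.4, $(K,E,\{j_0\})$ is admissible. We claim that, for every $k\in B\setminus\{j_0\}$,
$$
T_{j_0k}=c_k\,\lambda_k\otimes\lambda_k\quad\text{on }K\times E,\qquad\text{with }c_k\ne0. \tag{1.1.2}
$$
By (a) and (c), it is enough to find one $k\in B\setminus\{j_0\}$ for which $T_{j_0k}$ is non-zero on $K\times E$.

Since $\dim E_{j_0}=\gamma+3$ and $\dim Q=\gamma$, there is $u_0\in\ker\delta_{j_0}\subset K$ which is not a multiple of $v$. Then $u_0x_{j_0}=vy$ on $\Gamma'$ for some $y\in V$. In particular, $y$ vanishes on $X\setminus B$.

Suppose that $y$ also vanishes on $B\setminus\{j_0\}$. Then $y=cx_{j_0}$ for some $c$, and $u_0-cv\in E_0$ vanishes on $\Gamma\setminus X$. As $d-n\ge e$, this forces $u_0=cv$, which is impossible. Hence $y(k)\ne0$ for some $k\in B\setminus\{j_0\}$. For $a\in E$, we have
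$$
T_{j_0k}(u_0,a)=\sum_{\Gamma'}ayx_k=-\sum_Bayx_k=-a(k)y(k),
$$
and this is non-zero for a suitable $a$. So (1.1.2) holds.

Next, we apply Lemma 1.4 repeatedly to active points. This is allowed by (b) and (e). The set $J$ grows at each step, so we reach an admissible triple $(K_1,K_2,J)$ with $K_1\subset K$, $j_0\in J$ and no active point.

All pairs are now good. Indeed, this is (c) for pairs meeting $J$, and for the others it follows from Lemmas 1.2 and 1.3, since $m_1,m_2\ge2$.

Pick $z\in Z$. By (d), there is a partition $Z\setminus\{z\}=Z_1\sqcup Z_2$ with $|Z_i|\le m_i-1$. By Lemma 1.2, there are $u\in K_1(-Z_1)$ and $a\in K_2(-Z_2)$ with $u(z)a(z)\ne0$. Together with (b), this gives $\lambda_k(u)\lambda_k(a)=0$ for all $k\in X\setminus\{z\}$.

Define a linear form $\xi$ on $V^2$ by
$$
\xi(w)=\sum_{\Gamma'}\frac{uaw}{v}-\sum_{j\in X}T_{jj}(u,a)\,w(j).
$$
Then $\xi(x_j^2)=0$, and $\xi(x_jx_k)=T_{jk}(u,a)$ for $j\ne k$. Since all pairs are good, $\xi(x_jx_k)=0$ whenever $j,k\ne z$. So $\xi$ vanishes on $V(-z)^2$. On the other hand, $\xi(x_{j_0}x_z)\ne0$ by (1.1.2).

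Evaluation at $z$ is a non-zero form on $V^2$ which vanishes on $V(-z)^2$ and on $x_{j_0}x_z$. Thus two independent forms vanish on $V(-z)^2$. This proves the theorem for one point $z$, and hence for all points by Galois conjugation. ∎

## 2. Deformation of the roots of unity

A map $\psi:A\to\mathbb Z$ is a *Freiman homomorphism* if $\psi(a)+\psi(b)$ depends only on $a+b$. In this section we construct such a map from Theorem 1.1.

**Theorem 2.1.** *Let $A$ satisfy $(*)$. Assume that, for some $s\ne0$, the set $\partial_sA$ lies in a progression with at most $(p+1)/2$ terms. Then there is a non-constant Freiman homomorphism $A\to\mathbb Z$.*

*Proof.* Set $n=|A|$ and $\gamma=r+1$. The Cauchy–Davenport theorem and $(*)$ give $0\le\gamma\le n-3$ and $p\ge2n+2\gamma+2\ge 8$. Since $p$ is odd, we have in fact
$$
p\ge2n+2\gamma+3. \tag{2.1.1}
$$

After a dilation, we may assume that $s=1$. Write $A$ as the disjoint union of the images of integer intervals $[l_i,r_i]$, where the $l_i$ represent the elements of $\partial_1A$. Let $q\in\{1,\dots,p-1\}$ be inverse modulo $p$ to the difference of the progression containing $\partial_1A$. Then there are integers $c$ and $l_i'$ such that
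$$
0\le ql_i-pl_i'-c\le\frac{p-1}2\qquad\text{for all }i. \tag{2.1.2}
$$

Let $\alpha$ be an indeterminate, $F=\mathbb C(\alpha)$ and
$$
f=x^{p-q}(x-\alpha)^q-1 .
$$
The ring $R=\mathbb C[\alpha][x]/(f)$ is free over $\mathbb C[\alpha]$, and $x$ and $x-\alpha$ are units in it. For an integer $a\in[l_i,r_i]$, we set
$$
e_a=x^{a-l_i'}(x-\alpha)^{l_i'}\in R .
$$
Let $V$ be the span of these $n$ elements over $F$. Modulo $\alpha$, the ring $R$ becomes $\mathbb C[x]/(x^p-1)$ and $e_a$ becomes $x^a$. The rank of a matrix cannot increase under specialization, so
$$
\dim V=n\quad\text{and}\quad\dim V^2\ge|2A|.
$$

The next lemma is the only place where we use the assumption on the boundary.

**Lemma 2.2.** *We have $\dim V^2=|2A|$.*

*Proof.* For indices $i,k$ and $w\in\mathbb Z$, consider the interval
$$
[L,M]=[\,l_i+l_k-wp,\ r_i+r_k-wp\,],
$$
and give it the label $L'=l_i'+l_k'-wq$. By (2.1.2), we have $0\le qL-pL'-2c\le p-1$. Thus any two labelled intervals satisfy
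$$
\big|q(L-L_0)-p(L'-L_0')\big|\le p-1 .
$$
The labels are integers and $0<q<p$, so this implies
$$
0\le L'-L_0'\le L-L_0\qquad\text{whenever }L\ge L_0. \tag{2.2.1}
$$

The inverse image of $2A$ in $\mathbb Z$ is the union of the labelled intervals. Since $2A\ne\mathbb Z/p\mathbb Z$, its maximal intervals of consecutive integers are finite. Choose representatives $[L_0,M_0]$ of these maximal intervals under translation by $p\mathbb Z$. Their cardinalities add up to $|2A|$. Each $L_0$ is the left end of a labelled interval. We fix one such interval, with label $L_0'$.

Let $a\in[l_i,r_i]$ and $b\in[l_k,r_k]$. Choose $w$ so that the corresponding interval $[L,M]$ lies in one of the representatives $[L_0,M_0]$. Set $m=a+b-wp\in[L,M]$. Using $x^{p-q}(x-\alpha)^q=1$, we get
$$
e_ae_b=x^{m-L'}(x-\alpha)^{L'}=x^{L_0-L_0'}(x-\alpha)^{L_0'}\cdot g(x),
$$
where
$$
g(x)=x^{(m-L_0)-(L'-L_0')}(x-\alpha)^{L'-L_0'} .
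$$
By (2.2.1), both exponents in $g$ are non-negative. So $g$ is a polynomial of degree $m-L_0\le M_0-L_0$.

Hence the products assigned to $[L_0,M_0]$ span a space of dimension at most $M_0-L_0+1$. Summing over the representatives gives $\dim V^2\le|2A|$. ∎

**Lemma 2.3.** *The polynomial $f$ is separable, and its Galois group over $F$ is the symmetric group $\mathfrak S_p$.*

*Proof.* Set $\varphi(y)=y^{p-q}(y-1)^q$ and $t=\alpha^{-p}$. The substitution $x=\alpha y$ turns the equation $f=0$ into $\varphi(y)=t$.

The polynomial $\varphi(y)-t$ is irreducible over $\mathbb C(t)$. The only critical point of $\varphi$ in $\mathbb C\setminus\{0,1\}$ is $(p-q)/p$. It is simple and its critical value is non-zero. So the monodromy around this value is a transposition. A transitive group of prime degree containing a transposition is the symmetric group. Thus the Galois group over $\mathbb C(t)$ is $\mathfrak S_p$.

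The extension $F/\mathbb C(t)$ is cyclic of odd degree, and $\mathfrak S_p$ has no non-trivial cyclic quotient of odd order. Hence the group is unchanged over $F$. ∎

By Hensel's lemma, $f$ splits over $\mathbb C[[\alpha]]$. Let $z$ be the root congruent to $1$ modulo $\alpha$. Each $e_a(z)$ is a unit congruent to $1$. Fix $a_0\in A$ and set
$$
g_a=\frac{e_a}{e_a(z)}-\frac{e_{a_0}}{e_{a_0}(z)}\in\mathbb C[[\alpha]][x]/(f).
$$
After extension of scalars to $\mathbb C((\alpha))$, these elements span $V(-z)$.

By (2.1.1) and Lemmas 2.2 and 2.3, we can apply Theorem 1.1. So the products $g_ag_b$ span a space of dimension at most $|2A|-2$. The same bound holds for their reductions
$$
(x^a-x^{a_0})(x^b-x^{a_0})\in\mathbb C[x]/(x^p-1).
$$
This means that the integral linear system
$$
\xi(a+b)-\xi(a+a_0)-\xi(b+a_0)+\xi(2a_0)=0\qquad(a,b\in A),
$$
which has $|2A|$ unknowns, has rank at most $|2A|-2$. Therefore it has a non-constant solution $\xi:2A\to\mathbb Z$.

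Set $\psi(a)=\xi(a+a_0)$. Then $\psi(a)+\psi(b)=\xi(a+b)+\xi(2a_0)$, so $\psi$ is a non-constant Freiman homomorphism. ∎

## 3. Covering by a short progression

We will use two theorems of Freiman on sets of lattice points.

- **(F1)** Let $S\subset\mathbb Z$ be finite, with $0\in S$ and $\gcd S=1$. If $|2S|=2|S|+r\le3|S|-4$, then $S$ lies in an interval of $|S|+r+1$ integers, and $2S$ contains $2|S|-1$ consecutive integers ([Fr1], [Fr2]).
- **(F2)** If a finite set $\Delta\subset\mathbb Z^2$ is not contained in a line, then $|2\Delta|\ge3|\Delta|-3$ ([Fr1]; cf. [TV, Chapter 5]).

Here is our main result.

**Theorem 3.1.** *Let $p$ be a prime and $A\subset\mathbb Z/p\mathbb Z$ a non-empty set with $2A\ne\mathbb Z/p\mathbb Z$ and*
$$
|2A|=2|A|+r\le\min\{3|A|-4,\ p-r-4\}.
$$
*Then the following are equivalent.*

1. *For some $s\ne0$, the set $A\setminus(A+s)$ lies in a progression, of any difference, with at most $(p+1)/2$ terms.*
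2. *$A$ lies in a progression with $|A|+r+1$ terms, and $2A$ contains a progression of the same difference with $2|A|-1$ terms.*

*Proof.* Since $|A|+r+1<p/2$, (2) implies (1). For the converse, we need a version of (F2) over $\mathbb F_p$. It follows from a standard argument with initial monomials.

**Lemma 3.2.** *Let $S\subset\mathbb F_p^2$ be a set of $n$ points which is not contained in an affine line. If $2n-4<p$, then $|2S|\ge3n-3$.*

*Proof.* Identify the group algebra of $\mathbb F_p^2$ over $\mathbb F_p$ with $\mathbb F_p[X,Y]/(X^p,Y^p)$ by sending $(a,b)$ to $(1+X)^a(1+Y)^b$. Let $U$ be the span of $S$. Then $\dim U=n$ and $\dim U^2=|2S|$.

Order the monomials first by degree and then lexicographically. Let $\Delta\subset\mathbb Z^2$ be the set of exponents of the smallest monomials of the non-zero elements of $U$. Then $|\Delta|=n$.

The space $U$ is stable under $(1+X)\partial/\partial X$ and $(1+Y)\partial/\partial Y$. So $\Delta$ is stable under lowering a positive coordinate by one. Since $S$ is not contained in a line, $U$ surjects onto the quotient by $(X,Y)^2$. Hence $\Delta$ contains $(0,0)$, $(1,0)$ and $(0,1)$.

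It follows that all coordinates in $\Delta$ are at most $n-2$, and so all coordinates in $2\Delta$ are less than $p$. Thus every element of $2\Delta$ is the exponent of the smallest monomial of an element of $U^2$. By (F2), $|2S|\ge|2\Delta|\ge3n-3$. ∎

Assume (1). After a translation, we may suppose that $0\in A$. Theorem 2.1 gives a non-constant Freiman homomorphism $\psi:A\to\mathbb Z$. We normalize it so that $\psi(0)=0$ and $\gcd\psi(A)=1$.

The set
$$
S=\{(a,\ \psi(a)\bmod p)\mid a\in A\}\subset\mathbb F_p^2
$$
satisfies $|2S|=|2A|\le3|S|-4$, and $2|S|<p$ by (2.1.1). By Lemma 3.2, it lies on a line. This line passes through the origin and is not vertical. So $\psi(a)\equiv\lambda a\pmod p$ for some $\lambda\in\mathbb F_p$. Moreover $\lambda\ne0$, because $\gcd\psi(A)=1$.

Hence the homomorphism $\pi:\mathbb Z\to\mathbb Z/p\mathbb Z$, $\pi(m)=\lambda^{-1}m$, satisfies $\pi(\psi(a))=a$. In particular, $|\psi(A)|=|A|$ and $|2\psi(A)|=|2A|$. Applying (F1) to $\psi(A)$ and taking images under $\pi$, we obtain (2). ∎

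Condition (1) can be checked by the pigeonhole argument of [BLR], applied to the boundary instead of the set.

**Corollary 3.3.** *Let $A$ satisfy the hypotheses of Theorem 3.1. Then conclusion (2) holds in each of the following cases.*

- (i) *$A$ is a union of $b$ progressions with a common difference, and $4^{b-1}<p$.*
- (ii) *For some $s\ne0$ and $b\ge1$, the set $\partial_sA$ is covered by $b$ progressions with a common difference, each having at most $8^{-b}p$ terms.*

*Proof.* We write $\|\cdot\|$ for the distance to the nearest integer.

(i) Let $s$ be the common difference. Then $\partial_sA$ is contained in the set $\{c_1,\dots,c_b\}$ of first terms. Divide $(\mathbb R/\mathbb Z)^{b-1}$ into $4^{b-1}$ half-open cubes of side $1/4$. Two of the $p$ points
$$
\big(q(c_i-c_1)/p\big)_{2\le i\le b}\qquad(0\le q<p)
$$
lie in the same cube. So there is $q\not\equiv0\pmod p$ with $\|q(c_i-c_1)/p\|<1/4$ for all $i$. Thus $q\cdot(\partial_sA-c_1)$ is represented by integers in $(-p/4,p/4)$, and there are at most $(p+1)/2$ of these. Hence (1) holds.

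(ii) After a dilation, the covering progressions are intervals, with first terms $c_1,\dots,c_b$. Note that $8^b\le p$, since $\partial_sA$ is not empty. The same argument with cubes of side $1/8$ gives an integer $q$ with $1\le q\le8^{b-1}$ and $\|q(c_i-c_1)/p\|<1/8$ for all $i$. Then $q\cdot(\partial_sA-c_1)$ is represented by integers in $(-p/8,p/4)$. So (1) holds again. ∎

**Remark 3.4.** Neither bound in $(*)$ can be increased by one in Corollary 3.3.

For large $p$, a union of two distant intervals has $|2A|=3|A|-3$ and need not lie in any short progression [Gr, Example 5].

Next, let $r\ge2$ be such that $p=4r+11$ is prime. The set
$$
A=\{0,1,\dots,r+1\}\cup\{r+3,\ 2r+6\}
$$
is a union of three intervals, and $|2A|=3|A|-4=p-r-3$. The shortest progression containing it has $|A|+r+3$ terms ([CSS]; cf. [Gr, Example 6]).

**Remark 3.5.** By Theorem 3.1, the full conjecture is equivalent to the assertion that $(*)$ implies condition (1). We have not been able to prove this. It would also be enough to show that $\dim V(-1)^2\le\dim V^2-2$ for the span $V$ of $\{x^a\}_{a\in A}$ in $\mathbb C[x]/(x^p-1)$, with no deformation. The proof in §1 does not give this, because it applies Lemma 1.2 to the auxiliary spaces $K_i$ and $K_i[j]$ as well as to $V$ and $E_0$.
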